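\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem*{rems}{Remarks}
\numberwithin{equation}{section}

\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\uZ}{\underline{Z}}

\begin{document}

\title[Optimal conditions for cyclicity]
{Optimal metric conditions for cyclicity in the Dirichlet space}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine exactly which bounds $|E_t|=O(h(t))$ on the neighborhoods of its
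zero set force an outer function in the Dirichlet space to be cyclic. We also
determine exactly which such bounds make the Brown--Shields conjecture, now
known to be false in general, true. Both answers are read off from the equation
$ty'=hy/(h+y)$. The zero set is the set of radial zeros, it may be a countable
union of sets obeying such bounds, and no regularity is required of the function.
In particular, an outer function with countably many radial zeros is cyclic,
and the conjecture holds whenever the radial zero set has packing dimension
less than one.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

The {\em Dirichlet space} $\cD$ consists of the holomorphic functions $f$ on the
unit disk $\DD$ for which
$$
\cD(f):=\frac1\pi\int_\DD|f'|^2\,dA<\infty .
$$
Its norm is given by $\|f\|_\cD^2:=\|f\|_{H^2}^2+\cD(f)$. Let $[f]$ be the closure
in $\cD$ of the polynomial multiples of $f$. The function $f$ is {\em cyclic} when
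$[f]=\cD$. Two subsets of the unit circle $\TT$ are relevant to cyclicity:
$$
Z(f):=\{\zeta:\lim_{r\to1^-}f(r\zeta)=0\}
\quad\text{and}\quad
\uZ(f):=\{\zeta:\liminf_{z\to\zeta}|f(z)|=0\}.
$$
The second is closed and contains the first.

Brown and Shields \cite{BS} proved that a cyclic function $f$ is outer and that
$Z(f)$ has logarithmic capacity zero, and they conjectured the converse.
Let $d$ and $|\cdot|$ denote distance and measure on $\TT$, normalized so that
$\TT$ has length one, and put $E_t:=\{\zeta:d(\zeta,E)\le t\}$.
El-Fallah, Kellay and Ransford \cite[Theorem~1.1]{EKR2} showed that an outer
function $f\in\cD$ is cyclic if $E=\uZ(f)$ satisfies
\begin{equation}\label{E:EKR}
|E_t|=O(t^\mu)\ \text{ for some }\mu>0
\qquad\text{and}\qquad
\int_0^1\frac{dt}{|E_t|}=\infty .
\end{equation}
The second condition implies that $E$ has capacity zero
\cite[\S IV, Theorem~2]{Ca2}. Recently Chen, Fang and Guo \cite{CFG} disproved
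the conjecture, and Malman \cite{Ma} found smooth counterexamples.
Some hypothesis beyond capacity zero is therefore needed. We shall find the
weakest possible hypothesis on the size of $|E_t|$, and at the same time replace
$\uZ(f)$ by $Z(f)$.

A {\em gauge} is an increasing function $h:(0,1]\to(0,\infty)$ such that
$h(0+)=0$ and $h(t)/t$ is decreasing. (Monotonicity is always meant in the weak
sense.) For instance, $t\mapsto|E_t|$ is a gauge for each non-empty closed set $E$
of measure zero. Put $H(t):=\int_0^th(s)\,ds/s$. If $H$ is finite, let $y_h$ be the
largest non-negative solution on $(0,1]$ of
\begin{equation}\label{E:ode}
t\,y'(t)=\frac{h(t)\,y(t)}{h(t)+y(t)}
\end{equation}
such that $y(0+)=0$. Its existence is checked in \S\ref{S:ode}. If $H$ is infinite,
put $y_h:=\infty$. We consider two conditions on $h$:
\begin{itemize}
\item[(A)] $y_h\equiv0$;
\item[(B)] $y_h(t)=O\bigl((\log1/t)^{-\epsilon}\bigr)$ as $t\to0$, for some $\epsilon>0$.
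\end{itemize}
Our main results are the following theorem and its converse.

\begin{thm}\label{T:main}
Let $f\in\cD$ be outer. Suppose that $Z(f)\subset\bigcup_{n\ge1}E^n$, where each
$E^n$ is closed and $|E^n_t|=O(h_n(t))$ for some gauge $h_n$.
\begin{itemize}
\item[(i)] If every $h_n$ satisfies {\rm(A)}, then $f$ is cyclic.
\item[(ii)] If every $h_n$ satisfies {\rm(B)}, then $f$ is cyclic if and only if
$Z(f)$ has capacity zero.
\end{itemize}
\end{thm}

\begin{thm}\label{T:sharp}
Let $h$ be a gauge.
\begin{itemize}
\item[(i)] If {\rm(A)} fails, then there is an outer function $f$, of class
$C^\infty$ on $\overline\DD$, which is not cyclic and whose zero set
$E=Z(f)=\uZ(f)$ satisfies $|E_t|=O(h(t))$.
\item[(ii)] If {\rm(B)} fails, then one can also arrange that
$\int_0^1dt/|E_t|=\infty$, so that $E$ has capacity zero.
\end{itemize}
\end{thm}

\begin{rems}
(i) The conditions can often be checked without solving \eqref{E:ode}.
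By Lemma~\ref{L:tests}, (A) holds if
\begin{equation}\label{E:testA}
\int_0^1\frac{dt}{H(t)}=\infty,
\end{equation}
and (B) holds if
\begin{equation}\label{E:testB}
h(t)=O\bigl((\log1/t)^{-p}\bigr)\quad\text{for some }p>1 .
\end{equation}
In particular, Theorem~\ref{T:main}\,(ii) contains the theorem of \cite{EKR2}.

(ii) If $h(t)\ge ct^\mu$ for some $c>0$ and $\mu<1$, then (B) is equivalent to
\eqref{E:testB}, again by Lemma~\ref{L:tests}. So the first condition in
\eqref{E:EKR} cannot be omitted. It cannot even be replaced by
$|E_t|=O\bigl((\log1/t)^{-1}(\log\log1/t)^{-a}\bigr)$, however large $a$ may be.
\end{rems}

\begin{cor}\label{C:main}
Let $f\in\cD$.
\begin{itemize}
\item[(i)] If $Z(f)$ is at most countable, then $f$ is cyclic if and only if it is outer.
\item[(ii)] If $Z(f)$ has packing dimension less than one, then $f$ is cyclic if and
only if it is outer and $Z(f)$ has capacity zero.
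\end{itemize}
\end{cor}

\begin{proof}
For a single point we may take $h(t)=t$, which satisfies \eqref{E:testA}.
A set of packing dimension less than one is covered by countably many closed sets
with $|E_t|=O(t^\mu)$, where $0<\mu<1$, and $h(t)=t^\mu$ satisfies \eqref{E:testB}.
Now apply Theorem~\ref{T:main} and the necessary conditions from \cite{BS}.
\end{proof}

The results that we quote are collected in \S\ref{S:background}.
In \S\ref{S:factor} we prove a factorization theorem which allows us to pass from
$\uZ(f)$ to $Z(f)$. Equation \eqref{E:ode} is studied in \S\ref{S:ode}, and in
\S\ref{S:dyadic} we estimate the Dirichlet integrals of a family of outer functions
built from dyadic arcs. These three tools yield Theorem~\ref{T:main} in
\S\ref{S:proof}. In \S\ref{S:cantor} we give a criterion for non-cyclicity, from which
Theorem~\ref{T:sharp} is deduced in \S\ref{S:sharp}. We return to earlier work in
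\S\ref{S:earlier}.

\section{Background}\label{S:background}

When convenient we identify $\TT$ with $\RR/\ZZ$. Boundary values are marked by an
asterisk, and $C$ is a constant that may change from line to line. For real functions
$u,v$ on $\TT$, set
$$
\cE(u,v):=\iint_{\TT^2}\frac{(u(x)-u(x'))(v(x)-v(x'))}{4\sin^2\pi(x-x')}\,dx\,dx'.
$$

\begin{thm}[Carleson \cite{Ca1}]\label{T:Carleson}
If $f$ is outer, then $\cD(f)=\cE(|f^*|^2,\log|f^*|)$, finite or not.
If $g$ is the outer factor of a function $f\in\cD$, then $\cD(g)\le\cD(f)$.
\end{thm}

\begin{thm}[Richter and Sundberg]\label{T:RS}
Let $f,g\in\cD$ be outer.
\begin{itemize}
\item[(i)] If $|g^*|\le C|f^*|$ a.e., then $g\in[f]$.
\item[(ii)] If $fg\in\cD$, then $[fg]=[f]\cap[g]$.
\end{itemize}
\end{thm}

\begin{proof}
See \cite[Corollary~5.5]{RS1} and \cite[Theorem~4.5]{RS2}.
\end{proof}

A closed set $E\subset\TT$ is a {\em Carleson set} if $\int_0^1|E_t|\,dt/t<\infty$.
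Following \cite{HS}, we call a closed set $E$ {\em Bergman--Smirnov exceptional},
or just {\em exceptional}, if zero is the only holomorphic function on
$\CC\setminus E$ that belongs to the Smirnov class on $\DD$, is square-integrable
on $\{1<|z|<2\}$ and vanishes at infinity. Closed subsets of exceptional sets are
clearly exceptional.

\begin{thm}\label{T:exc}
\begin{itemize}
\item[(i)] Exceptional sets have capacity zero.
\item[(ii)] If $f\in\cD$ is outer and $\uZ(f)$ is exceptional, then $f$ is cyclic.
\item[(iii)] Let $E$ be a non-empty Carleson set. The outer function $f_E$ with
$|f_E^*|=d(\cdot,E)^2$ belongs to $\cD$. If it is cyclic, then $E$ is exceptional.
\item[(iv)] Every Carleson set is the zero set of an outer function of class
$C^\infty$ on $\overline\DD$.
\end{itemize}
\end{thm}

\begin{proof}
For (i) see \cite[Lemma~2]{HS}, and for (ii) see \cite[Corollary~3.3]{RS3}.
Part (iii) combines \cite[Corollary~4.2]{EKR2} with \cite[Corollary~3.2]{EKR1}.
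Part (iv) is \cite[Theorem~3.3]{TW}.
\end{proof}

Lastly we recall some classical potential theory (see for example
\cite[Part~1]{Do}). Let $\cS$ be the class of locally Lipschitz superharmonic
functions $W$ on $\DD$ whose dilates $W(r\,\cdot)$ converge in $L^1(\TT)$, as
$r\to1$, to a function $W^*$. The Riesz decomposition of such a function is
$W=P[W^*]+G\nu$, where $P$ is the Poisson integral and $G\nu$ is the Green potential
of $\nu:=-\Delta W/2\pi$. Dirichlet's principle and the energy formula give
\begin{equation}\label{E:energy}
\int_\DD|\nabla W|^2=\int_\DD|\nabla P[W^*]|^2+\int_\DD|\nabla G\nu|^2,
\qquad
\int_\DD|\nabla G\nu|^2=2\pi\int G\nu\,d\nu,
\end{equation}
infinite values being allowed. If $G\nu_1\le G\nu_2$, then
$\int G\nu_1\,d\nu_1\le\int G\nu_2\,d\nu_1=\int G\nu_1\,d\nu_2\le\int G\nu_2\,d\nu_2$.
Hence, for $W_1,W_2\in\cS$,
\begin{equation}\label{E:compare}
W_1\le W_2\ \text{ and }\ W_1^*=W_2^*
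\quad\Longrightarrow\quad
\int_\DD|\nabla W_1|^2\le\int_\DD|\nabla W_2|^2 .
\end{equation}

\section{Level sets and a factorization theorem}\label{S:factor}

The next theorem says that the points of $\uZ(f)\setminus Z(f)$ can be divided out
by a factor arbitrarily close to $1$.

\begin{thm}\label{T:factor}
Let $f\in\cD$ be outer and let $\epsilon>0$. Then $f=g\phi$, where $g,\phi\in\cD$
are outer functions such that
$$
\|1-\phi\|_\cD\le2\epsilon,\qquad \cD(g)\le\cD(f),\qquad \uZ(g)\subset Z(f).
$$
\end{thm}

\begin{proof}
We may assume that $f$ is not constant. Put $u:=-\log|f|=P[u^*]$.

{\em Step 1: factors attached to level sets.}
Fix an integer $k\ge1$. For a union $O$ of components of $\{u>k\}$, let
$V_O:=(u-k)1_O$. As $u=k$ on $\DD\cap\partial O$, this function is locally Lipschitz
and subharmonic, and $\nabla V_O=1_O\nabla u$ a.e. If $u^*(\zeta)>k$, then the radius
to $\zeta$ eventually stays in one component of $\{u>k\}$. Therefore $V_O$ has radial
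limits $V_O^*$ a.e. Since $0\le V_O\le P[|u^*|]$, the dilates of $V_O$ also converge
in $L^1$. Thus $-V_O\in\cS$, and
$$
P[V_O^*]=V_O+G\nu_O,\qquad\nu_O:=\Delta V_O/2\pi .
$$
Both $V_O^*$ and $\nu_O$ are countably additive in $O$.

Let $\nu$ be the measure corresponding to the whole of $\{u>k\}$. It is the Riesz
measure of $\min\{u,k\}$, and $|\nabla\min\{u,k\}|\le e^k|f'|$ a.e. So
$\int G\nu\,d\nu<\infty$, by \eqref{E:energy}.

Let $\phi_O$ be the outer function, positive at $0$, with
$|\phi_O|=e^{-P[V_O^*]}=e^{-V_O}e^{-G\nu_O}$. Then $|\phi_O|\le1$, and
$|\phi_O'|=\bigl|\nabla|\phi_O|\bigr|\le e^k|f'|1_O+|\nabla G\nu_O|$ a.e. Hence
$$
\pi\cD(\phi_O)\le2e^{2k}\int_O|f'|^2\,dA+4\pi\int G\nu\,d\nu_O,
\qquad
\log\frac1{\phi_O(0)}=\int_\TT V_O^* .
$$
The right-hand sides are finite and countably additive in $O$. Consequently there is
a finite family of components of $\{u>k\}$ such that, whenever $O$ contains none of them,
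\begin{equation}\label{E:small}
\cD(\phi_O)^{1/2}+\log(1/\phi_O(0))\le2^{-k}\epsilon .
\end{equation}

{\em Step 2: the factorization.}
Put $U_0:=\DD$. Inductively, split the components of $U_{k-1}\cap\{u>k\}$ into a
finite family, with union $U_k$, and the rest, with union $O_k$, in such a way that
$O_k$ satisfies \eqref{E:small}. Here and below, $V_{O_k}$ and $\phi_{O_k}$ refer to
the level $k$. The sets $O_k$ are pairwise disjoint. The product
$\phi:=\prod_k\phi_{O_k}$ is outer, with $e^{-\epsilon}\le\phi(0)\le1$ and
$|\phi'|\le\sum_k|\phi_{O_k}'|$. Thus $\cD(\phi)\le\epsilon^2$ and
$\|1-\phi\|_\cD^2\le|1-\phi(0)|^2+2\cD(\phi)\le3\epsilon^2$.

Set $g:=f/\phi$ and $w:=-\log|g|$. Also set $W:=u-\sum_kV_{O_k}$, the sum being
locally finite. Then $W=w+\sum_kG\nu_{O_k}$, so $W\in\cS$, $W^*=w^*$ and $w\le W$.
Applying \eqref{E:compare} to $\min\{w,t\}$ and $\min\{W,t\}$, we get
$$
\int_{\{w<t\}}|\nabla w|^2\le\int_{\{W<t\}}|\nabla W|^2\qquad(t\in\RR).
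$$
Multiply by $2e^{-2t}$ and integrate over $\RR$. Since $W=k$ on $O_k$ and $W=u$ off
$\bigcup_kO_k$, the result is
$$
\pi\cD(g)=\int_\DD e^{-2w}|\nabla w|^2\le\int_\DD e^{-2W}|\nabla W|^2
\le\int_\DD e^{-2u}|\nabla u|^2=\pi\cD(f).
$$

{\em Step 3: the zeros of $g$.}
A point of $U_{j-1}\setminus U_j$ lies either in $O_j$ or in $\{u\le j\}$, and in both
cases $W\le j$ there. Hence $|g|\ge e^{-k}$ on $\DD\setminus U_k$. So, if
$\zeta\in\uZ(g)$, then $\zeta\in\overline{U_k}$ for every $k$. Each $U_k$ has finitely
many components, and K\"onig's lemma gives components $\Omega_k$ of $U_k$ with
$\Omega_1\supset\Omega_2\supset\cdots$ and $\zeta\in\overline{\Omega_k}$ for all $k$.

The function $f$ is a Bloch function, hence normal. We use two standard facts about
non-constant normal functions \cite[\S9.1]{Po}. They cannot tend to zero uniformly on
a sequence of arcs with diameters bounded below (Bagemihl and Seidel), and a limit
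along a path ending at a point of $\TT$ is also the radial limit there (Lehto and
Virtanen). As $|f|<e^{-k}$ on $\Omega_k$, the first fact shows that
$\operatorname{diam}\Omega_k\to0$. Choose $z_k\in\Omega_k$ and join $z_k$ to $z_{k+1}$
inside $\Omega_k$. This gives a path ending at $\zeta$ along which $f\to0$.
By the second fact, $\zeta\in Z(f)$.
\end{proof}

\begin{cor}\label{C:radial}
Let $f\in\cD$ be outer. If every compact subset of $Z(f)$ is exceptional, then $f$ is cyclic.
\end{cor}

\begin{proof}
Factorize $f=g\phi$ as above. By Theorem~\ref{T:exc}\,(ii), $g$ is cyclic, so
$[f]=[\phi]$ by Theorem~\ref{T:RS}\,(ii). The distance from $1$ to $[f]$ is thus at
most $2\epsilon$, and $\epsilon$ is arbitrary.
\end{proof}

To treat countable unions we need one more observation. For a union of two disjoint
sets it is due to Hedenmalm and Shields \cite{HS}.

\begin{lem}\label{L:union}
If a compact set $K\subset\TT$ is a countable union of exceptional sets $K^n$, then
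$K$ is exceptional.
\end{lem}

\begin{proof}
By Theorem~\ref{T:exc}\,(i), $K$ has measure zero. Let $\Phi$ be a function on
$\CC\setminus K$ of the kind appearing in the definition, and let $K'$ be the closed
set of points of $K$ across which it does not extend holomorphically. Suppose that
$K'\ne\emptyset$. By Baire's theorem there are an arc $I$, with endpoints outside $K$,
and an index $n$ such that $\emptyset\ne K'\cap I\subset K^n$. Cauchy's formula gives
$\Phi=\Phi_1+\Phi_2$, where $\Phi_1,\Phi_2$ vanish at infinity and are holomorphic off
the disjoint compact sets $K'\cap I$ and $K'\setminus I$ respectively. Then
$|\Phi_1|\le|\Phi|+C$, so $\Phi_1$ is in the Smirnov class on $\DD$ and is
square-integrable on $\{1<|z|<2\}$. As $K^n$ is exceptional, $\Phi_1=0$, which
contradicts $K'\cap I\neq\emptyset$. So $\Phi$ is entire, and hence zero.
\end{proof}

\section{The differential equation}\label{S:ode}

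In this section $h$ is a gauge for which $H$ is finite. Note that $h$ is continuous
and that $h\le H$. As a function of $y\ge0$, the right-hand side of \eqref{E:ode} is
increasing and $1$-Lipschitz, and it vanishes at $0$. So for each $c\ge0$ there is a
unique solution $y^c\ge0$ on $(0,1]$ with $y^c(1)=c$. It is increasing in $t$, and
$$
0<y^{c'}-y^c\le c'-c\quad(c<c'),\qquad y^c(t)\le y^c(0+)+H(t).
$$
Thus $c\mapsto y^c(0+)$ is continuous, increasing and unbounded, and it vanishes at $0$.
If $c_0$ is its largest zero, then $y_h=y^{c_0}$. We see that $y_h\le H$, and that $y_h$
is either identically zero or everywhere positive. Also $y_{\lambda h}=\lambda y_h$
for $\lambda>0$, so multiplying $h$ by a constant affects neither (A) nor (B).

If $y$ is a positive solution of \eqref{E:ode} and $R(t):=t/y(t)$, then
\begin{equation}\label{E:R}
R'=\frac1{h+y}\qquad\text{and}\qquad y'=h\,\frac{R'}R .
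\end{equation}

\begin{lem}\label{L:tests}
Condition \eqref{E:testA} implies {\rm(A)}, and \eqref{E:testB} implies {\rm(B)}.
If $t^\mu=O(h(t))$ for some $\mu\in(0,1)$, then {\rm(B)} implies \eqref{E:testB}.
\end{lem}

\begin{proof}
Each of the hypotheses forces $H$ to be finite. If $y_h>0$, then \eqref{E:R} gives
$\int_0^1dt/(2H)\le1/y_h(1)$, which proves the first assertion. The second follows from
$y_h\le H$.

For the third, put $a:=1/(1-\mu)$. If $c>c_0$, then $t/y^c(t)\to0$ as $t\to0$.
Using \eqref{E:R} and splitting the integral at $t^a$, we get
$$
\frac t{y^c(t)}\le\int_0^t\frac{ds}{h(s)}\le Ct+\frac t{h(t^a)}\le\frac{Ct}{h(t^a)} .
$$
Letting $c\downarrow c_0$ gives $h(t^a)\le Cy_h(t)$, and so $h(t^a)\le Cty_h'(t)$ by
\eqref{E:ode}. Integration over $[t^2,t]$ yields $h(t^{2a})\log(1/t)\le Cy_h(t)$.
Together with (B), this implies \eqref{E:testB}.
\end{proof}

\begin{lem}\label{L:discrete}
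Let $(Y_k)_{k\ge0}$ be non-negative numbers such that $Y_k\to0$ and
$$
Y_{k-1}\le Y_k+\frac{h(2^{-k})Y_k}{h(2^{-k})+Y_k}\qquad(k\ge1).
$$
Then $Y_k\le2y_h(2^{-k})$ for all $k$.
\end{lem}

\begin{proof}
Let $y:=y^c$, where $c>c_0$. By \eqref{E:R}, we have $R(2t)\le R(t)+t/(h(t)+y(t))$ for
$t\le1/2$. In terms of $Y:=2y$, this reads
$$
Y(2t)\ge Y(t)+\frac{h(t)Y(t)}{h(t)+Y(t)} .
$$
Since $Y(0+)>0$, the inequality $Y_k\le Y(2^{-k})$ holds for all large $k$.
By downward induction it holds for all $k$. Now let $c\downarrow c_0$.
\end{proof}

\section{Dyadic weights and outer functions}\label{S:dyadic}

In this section and the next, dyadic arcs are half-open. Those of length $2^{-k}$ form
generation $k$, and the two halves of an arc are its children. Let $b$ be a function on
the dyadic arcs, with values in $[0,1]$, such that $\sum_Ib(I)|I|<\infty$. Define
$$
m(I):=\frac1{|I|}\sum_{J\subsetneq I}b(J)|J|,
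\qquad
F(I):=\prod_{J\supseteq I}\Bigl(1-\frac{b(J)}2\Bigr).
$$
We call $b$ {\em admissible} if $m/(1+m)\le b\le m$ on every arc. In that case
$\frac12\min\{1,m\}\le b\le\min\{1,m\}$.

\begin{lem}\label{L:flow}
If $b$ is admissible, then
\begin{equation}\label{E:flow}
\sum_{J\text{ child of }I}F(J)m(J)\le F(I)m(I),
\end{equation}
with equality if $b=m/(1+m)$ everywhere. Moreover
$\sum_IF(I)^2b(I)m(I)\le3m(\TT)$.
\end{lem}

\begin{proof}
We have $m(I)=\frac12\sum_J(m(J)+b(J))$, summed over the children of $I$. The inequality
$b\ge m/(1+m)$ is equivalent to $(1-b/2)m\le(m+b)/2$. This gives \eqref{E:flow} and the
case of equality. Since $F(J)(1+b(J)/2)\le F(I)$, it follows that
$$
\sum_{J\text{ child of }I}\Bigl(F(J)^2m(J)+\tfrac12F(J)^2b(J)m(J)\Bigr)\le F(I)^2m(I).
$$
Summing over successive generations, we get $\sum_{J\ne\TT}F(J)^2b(J)m(J)\le2m(\TT)$.
The remaining term is at most $m(\TT)$.
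\end{proof}

For each dyadic arc $I$, fix a smooth function $\chi_I:\TT\to[0,1]$ that equals $1$ where
$d(x,I)\le|I|$, vanishes where $d(x,I)\ge2|I|$, and satisfies $|\chi_I^{(j)}|\le C|I|^{-j}$
for $j=1,2$.

\begin{thm}\label{T:dyadic}
Let $b$ be admissible, let $v:=\sum_Ib(I)\chi_I$, and let $\phi$ be the outer function
with $|\phi^*|=e^{-v}$ and $\phi(0)>0$. Then
$$
\phi(0)\ge e^{-10m(\TT)}\qquad\text{and}\qquad\cD(\phi)\le Cm(\TT),
$$
where $C$ is an absolute constant.
\end{thm}

\begin{proof}
The first estimate holds because $\int_\TT v\le5(b(\TT)+m(\TT))\le10m(\TT)$.

By Theorem~\ref{T:Carleson}, $\cD(\phi)=\cE(1-e^{-2v},v)$, and the integrand is
non-negative. List the dyadic arcs in order of decreasing length. By Fatou's lemma, it is
enough to bound $\cE(1-e^{-2\tilde v},\tilde v)$ for each partial sum $\tilde v$ of the
series defining $v$. Let $v_I$ be the sum of the terms preceding $I$, and put
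$\omega_I:=e^{-2v_I}(1-e^{-2b(I)\chi_I})$. With sums over the arcs occurring in $\tilde v$,
we have $1-e^{-2\tilde v}=\sum_I\omega_I$, and hence
\begin{equation}\label{E:expand}
\cE(1-e^{-2\tilde v},\tilde v)=\sum_{I,J}b(J)\,\cE(\omega_I,\chi_J).
\end{equation}
The functions $\omega_I$ and $\chi_J$ are non-negative. So, if the supports of $\chi_I$ and
$\chi_J$ are disjoint, then $\cE(\omega_I,\chi_J)\le0$. We discard these terms.

Suppose that the two supports have a point $x_0$ in common. Within each generation the
supports have bounded overlap, so $|v_I^{(j)}|\le C|I|^{-j}$ for $j=1,2$. It follows that
$$
|\omega_I^{(j)}|\le Cb(I)e^{-2v_I(x_0)}|I|^{-j}\qquad(j=0,1,2).
$$
For smooth functions $\alpha,\beta$ with $|\alpha|\le A$ and $|\alpha''|\le A/\ell^2$, we have
$$
|\cE(\alpha,\beta)|
=\Bigl|\int_\TT\beta(x)\int_{-1/2}^{1/2}
\frac{2\alpha(x)-\alpha(x+s)-\alpha(x-s)}{4\sin^2\pi s}\,ds\,dx\Bigr|
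\le\frac{CA}{\ell}\|\beta\|_{L^1}.
$$
Write $\{I,J\}=\{Q,L\}$, where $|Q|\ge|L|$. Taking for $\alpha$ whichever of
$\omega_I,\chi_J$ is attached to $Q$, and for $\beta$ the other, we obtain
$$
b(J)\,\cE(\omega_I,\chi_J)\le Ce^{-2v_I(x_0)}\,b(Q)b(L)\,|L|/|Q| .
$$

Let $Q'$ be the dyadic arc of length $|Q|$ containing $L$. The point $x_0$ is within $2|Q|$
of both $Q$ and $Q'$. Hence every dyadic arc $M$ strictly containing $Q$ or $Q'$ has
$\chi_M(x_0)=1$, and every such arc precedes $I$. As $e^{-b}\le1-b/2$ on $[0,1]$, we deduce that
$e^{-v_I(x_0)}\le2\min\{F(Q),F(Q')\}$. Also
$\sum_{L\subseteq Q'}b(L)|L|/|Q|=b(Q')+m(Q')\le2m(Q')$. Therefore \eqref{E:expand} is at most
$$
C\sum_{Q,Q'}\min\{F(Q),F(Q')\}^2\,b(Q)m(Q'),
$$
summed over the pairs with $|Q|=|Q'|$ and $d(Q,Q')\le4|Q|$. Each arc occurs in boundedly many
pairs. If $m(Q')\le m(Q)$, then $b(Q)m(Q')\le b(Q)m(Q)$. Otherwise $b(Q)\le2b(Q')$, and
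$b(Q)m(Q')\le2b(Q')m(Q')$. So the sum is at most $C\sum_QF(Q)^2b(Q)m(Q)$, and
Lemma~\ref{L:flow} finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}\label{S:proof}

It remains to treat a single closed set.

\begin{thm}\label{T:closed}
Let $E\subset\TT$ be closed, with $|E_t|=O(h(t))$ for a gauge $h$. Suppose either that
{\rm(A)} holds, or that {\rm(B)} holds and $E$ has capacity zero. Then $E$ is exceptional.
\end{thm}

\begin{proof}
We may assume that $E\ne\emptyset$ and that $|E_t|\le h(t)$ for all $t$. In both cases $H$
is finite, so $E$ is a Carleson set. Let $\cT_k$ be the family of arcs of generation $k$ that
meet $E$, and let $\cT:=\bigcup_k\cT_k$. Then
$$
L_k:=\sum_{I\in\cT_k}|I|\le h(2^{-k}),\qquad\sum_kL_k<\infty .
$$

{\em Step 1: a sequence of weights.}
For $n\ge1$ we define a weight $b_n$, with associated function $m_n$. Off $\cT$ put $b_n:=0$.
On $\cT_k$, for $k\ge n$, put $b_n:=1$. On $\cT_{n-1},\dots,\cT_0$, in this order, put
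$b_n:=m_n/(1+m_n)$. This makes sense because $m_n(I)$ involves only arcs shorter than $I$.
Every arc of $\cT$ has a child in $\cT$, so $m_n\ge1$ on $\cT_k$ for $k\ge n$. Thus $b_n$ is
admissible. Downward induction on the generation shows that $b_{n+1}\le b_n$. Let $b:=\lim_nb_n$,
with associated functions $m$ and $F$. By dominated convergence $m_n\to m$, and so $b=m/(1+m)$
everywhere.

We claim that it suffices to prove that $m(\TT)=0$. Let $v_n$ and $\phi_n$ correspond to $b_n$
as in Theorem~\ref{T:dyadic}. Each generation $k\ge n$ with $2^{-k}\ge d(x,E)$ contributes at
least $1$ to $v_n(x)$. Hence $|\phi_n^*|\le e^nd(\cdot,E)$. Also $\cD(\phi_n^2)\le4\cD(\phi_n)$,
so $\phi_n^2\in[f_E]$ by Theorem~\ref{T:RS}\,(i). If $m(\TT)=0$, then Theorem~\ref{T:dyadic}
shows that $\phi_n^2\to1$ in $\cD$. So $f_E$ is cyclic, and $E$ is exceptional by
Theorem~\ref{T:exc}\,(iii).

{\em Step 2: the case} (A).
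Put
$$
Y_k:=\sum_{I\in\cT_k}m(I)|I|=\sum_{|J|<2^{-k}}b(J)|J| .
$$
Then $Y_k\to0$. Since $x/(1+x)$ is concave, Jensen's inequality gives
$$
Y_{k-1}-Y_k=\sum_{I\in\cT_k}\frac{m(I)}{1+m(I)}|I|\le\frac{L_kY_k}{L_k+Y_k}
\le\frac{h(2^{-k})Y_k}{h(2^{-k})+Y_k}.
$$
By Lemma~\ref{L:discrete}, $Y_k\le2y_h(2^{-k})$. If (A) holds, then $m(\TT)=Y_0=0$, as required.

{\em Step 3: the case} (B).
Now $Y_k\le Ck^{-\epsilon}$ for $k\geq1$, where we may take $\epsilon\le1$. For $I\in\cT_k$ and
$l\ge1$, we have $m(I)\le l+2^kY_{k+l}$. The choice $l:=\lceil2^{k/2}\rceil$ gives
\begin{equation}\label{E:growth}
m(I)\le C2^{\theta k},\qquad\theta:=1-\epsilon/2<1 .
\end{equation}
Put $\mu(I):=F(I)m(I)$. By Lemma~\ref{L:flow}, $\mu(I)$ is the sum of the values of $\mu$ on the
children of $I$. We shall show that
\begin{equation}\label{E:chain}
\sum_{k\ge0}\mu(I_k)\le C
\end{equation}
for every chain $I_0\supset I_1\supset\cdots$ with $|I_k|=2^{-k}$, where $C$ is independent of the chain.

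Write $\mu_k,F_k,m_k,b_k$ for the values on $I_k$, and put $F_{-1}:=1$. Fix $\eta\in(0,1)$ so small that
$$
q:=2^\theta\Bigl(\frac{1+\eta}2\Bigr)^{1-\eta}<1 .
$$
Let $\Lambda:=\{k:b_k\le1-\eta\}$ and $\lambda_k:=\#(\Lambda\cap[0,k])$. If $k\in\Lambda$, then
$m_k=b_k/(1-b_k)\le b_k/\eta$, so $\mu_k\le(2/\eta)(F_{k-1}-F_k)$. Hence
$\sum_{k\in\Lambda}\mu_k\le2/\eta$. On the other hand, if $\lambda_k<\eta(k+1)$, then
$F_k\le((1+\eta)/2)^{(1-\eta)(k+1)}$, and \eqref{E:growth} gives $\mu_k\le Cq^k$. These two
estimates show that the decreasing sequence $(\mu_k)$ tends to zero. Summing by parts twice, we get
\begin{align*}
\sum_k\mu_k=\sum_k(k+1)(\mu_k-\mu_{k+1})
&\le\frac1\eta\sum_k\lambda_k(\mu_k-\mu_{k+1})+C\sum_k(k+1)q^k\\
&=\frac1\eta\sum_{k\in\Lambda}\mu_k+C\sum_k(k+1)q^k .
\end{align*}
This proves \eqref{E:chain}.

Being additive and tending to zero along every chain, $\mu$ extends to a Borel measure on $\TT$
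without atoms. It is carried by $E$, because $m=0$ off $\cT$. By \eqref{E:chain},
$$
\iint\log\frac1{d(x,x')}\,d\mu(x)\,d\mu(x')
\le\sum_{k\ge0}(\mu\times\mu)\{d\le2^{-k}\}
\le3\sum_I\mu(I)^2\le C\mu(\TT).
$$
Since $E$ has capacity zero, $\mu=0$. Thus $m(\TT)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The `only if' in (ii) is \cite[Theorem~5]{BS}. For the other assertions, let $K$ be a compact
subset of $Z(f)$. Each set $K\cap E^n$ is exceptional by Theorem~\ref{T:closed}, so $K$ is
exceptional by Lemma~\ref{L:union}. Corollary~\ref{C:radial} shows that $f$ is cyclic.
\end{proof}

\section{Cantor sets and non-cyclicity}\label{S:cantor}

A {\em profile} is an increasing sequence of integers $s=(s_i)_{i\ge0}$ with $s_0=0$ and
$s_i\to\infty$. Given a profile, we construct sets $K_i$, each made up of $2^{s_i}$ closed dyadic
arcs of length $\ell_i:=2^{-i-s_i}$. Start with $K_0:=[0,1]$. To obtain $K_{i+1}$, keep the left half
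of each arc of $K_i$ and cut it into $2^{s_{i+1}-s_i}$ equal arcs. Put $E=E(s):=\bigcap_iK_i$.
This set contains the left endpoints of all the arcs, and
\begin{equation}\label{E:size}
|E_t|\le3\cdot2^{-i}\qquad(t\le\ell_i).
\end{equation}
Integrating over the intervals $[\ell_{i+1},\ell_i]$, we see that
\begin{equation}\label{E:two}
\sum_i2^{-i}s_i<\infty\ \Rightarrow\ E\text{ is a Carleson set},
\qquad
\sum_i2^{-s_i}=\infty\ \Rightarrow\ \int_0^1\frac{dt}{|E_t|}=\infty .
\end{equation}

For $S\subset\NN$, define the decreasing sequence
$$
r_i=r_i(s,S):=2^{-s_i}+\sum_{j\ge i,\ j\notin S}2^{-s_j}.
$$
We say that $S$ is a {\em shade} for $s$ if $r_0<\infty$ (so that $r_i\to0$) and
\begin{equation}\label{E:shade}
\frac1{s_i}\sum_{j>i}2^{i-j}\log\frac1{r_j}\to\infty\qquad(i\to\infty,\ i\in S).
\end{equation}
This last condition is void if $S$ is finite. The next theorem says that the terms of
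$\sum_i2^{-s_i}$ indexed by a shade are of no help for cyclicity. The shape of the sets, and the
idea of iterating local Carleson integrals from fine scales to coarse ones, appear in
\cite[\S11]{CFG} and \cite{Ma}. We need a more precise estimate, namely \eqref{E:nonlinear}
below, which uses all the finer scales at once.

\begin{thm}\label{T:cantor}
Suppose that the profile $s$ has a shade. If $f\in\cD$ and $|f^*|\le Cd(\cdot,E(s))$ a.e., then $f$
is not cyclic.
\end{thm}

\begin{proof}
Let $p$ be a polynomial with $pf\not\equiv0$, and put $\psi:=|pf^*|$ and $\delta:=4\pi\cD(pf)^{1/2}$.
Let $\kappa\ge0$ be the integrand in $\cE(\psi^2,\log\psi)$. By Theorem~\ref{T:Carleson},
$16\pi^2\iint\kappa\le\delta^2$. For $x,x'$ in an arc $I$,
\begin{equation}\label{E:kappa}
4\pi^2|I|^2\kappa(x,x')\ge(\psi(x)^2-\psi(x')^2)\log\frac{\psi(x)}{\psi(x')}\ge(\psi(x)-\psi(x'))^2 .
\end{equation}
Let $a_i$ be the root mean square of $\psi$ on $K_i$. Then $a_0=\|pf\|_{H^2}$, and $a_i=O(\ell_i)$
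with a constant depending on $p$. We prove two estimates for these numbers.

First, let $I^-,I^+$ denote the left and right halves of an arc $I$ of $K_i$, and let $a_i'$ be the
root mean square of $\psi$ on $K_i\setminus K_{i+1}$. By Minkowski's inequality and \eqref{E:kappa},
$$
|a_i'-a_{i+1}|^2\le2^{-s_i}\sum_I\frac4{|I|^2}\iint_{I^-\times I^+}(\psi(x)-\psi(x'))^2
\le16\pi^22^{-s_i}\sum_I\iint_{I^-\times I^+}\kappa .
$$
The rectangles $I^-\times I^+$ of distinct dyadic arcs do not overlap, and
$a_i\le\max\{a_i',a_{i+1}\}$. So the Cauchy--Schwarz inequality gives
\begin{equation}\label{E:linear}
a_j\le a_k+\delta\Bigl(\sum_{j\le i<k}2^{-s_i}\Bigr)^{1/2}\qquad(j\le k).
\end{equation}

Secondly, let $A_I$ and $\Gamma_I$ be the arithmetic and geometric means of $\psi^2$ on an arc $I$
of $K_i$. By \eqref{E:kappa} and Jensen's inequality,
$$
4\pi^2\iint_{I\times I}\kappa\ge\frac1{|I|}\int_I\psi^2\log\psi^2-A_I\log\Gamma_I
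\ge A_I\log\frac{A_I}{\Gamma_I}\ge A_I-\Gamma_I .
$$
For $j\ge i$, the set $I\cap(K_j\setminus K_{j+1})$ occupies the proportion $2^{i-j-1}$ of $I$. The
mean of $\psi^2$ on this set is at most $2A_{I,j}$, where $A_{I,j}$ is its mean on $I\cap K_j$. Hence
$\Gamma_I\le2\prod_{j\ge i}A_{I,j}^{2^{i-j-1}}$. Averaging over $I$ and using H\"older's inequality,
we obtain
$$
a_i^2\le\tfrac14\delta^22^{-s_i}+2a_i\prod_{j>i}a_j^{2^{i-j}},
$$
and therefore
\begin{equation}\label{E:nonlinear}
a_i\le\tfrac12\delta\,2^{-s_i/2}+2\prod_{j>i}a_j^{2^{i-j}} .
\end{equation}

Let $S$ be a shade. By \eqref{E:shade}, there is an index $i_0$, independent of $p$, such that
$r_{i_0}\le1/16$ and
$$
4\prod_{j>i}r_j^{2^{i-j-1}}\le\tfrac12\,2^{-s_i/2}\qquad(i\in S,\ i\ge i_0).
$$
Assume that $\delta\le1$. Call an index $k$ good if $a_k\le2^{-s_k/2}$. All sufficiently large
indices are good, since $a_k=O(\ell_k)$. If all the elements of $S\cap[j,\infty)$ are good, then
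\begin{equation}\label{E:aj}
a_j\le2\sqrt{r_j}.
\end{equation}
To see this, apply \eqref{E:linear} with $k$ the least such element, or let $k\to\infty$ if there
is none.

Suppose that some element of $S\cap[i_0,\infty)$ is not good, and let $i$ be the largest one. Then
\eqref{E:aj} holds for all $j>i$, and \eqref{E:nonlinear} shows that $i$ is good, a contradiction.
So \eqref{E:aj} holds for $j=i_0$, giving $a_{i_0}\le1/2$. One more application of \eqref{E:linear} yields
$$
\|pf\|_{H^2}\le\tfrac12+4\pi\sqrt{i_0\,\cD(pf)}\qquad\text{whenever }4\pi\cD(pf)^{1/2}\le1 .
$$
Thus no sequence of polynomial multiples of $f$ tends to $1$ in $\cD$.
\end{proof}

\section{Proof of Theorem~\ref{T:sharp}}\label{S:sharp}

We may assume that $h(1)=1$. Choose $1=t_0>t_1>\cdots$ with $h(t_i)=2^{-i}$, and put
$$
N_i:=h(t_i)/t_i,\qquad s_i:=\lfloor\log_2N_i\rfloor .
$$
The sequence $(N_i)$ is increasing, with $N_0=1$, and $t_{i+1}\le t_i/2$. If $(N_i)$ were bounded,
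then $H(t)=O(t)$, and (A) would hold by Lemma~\ref{L:tests}. As (A) fails in both parts of the
theorem, $s$ is a profile. Next, $H(1)$ is comparable to
$\sum_i2^{-i}\log(t_i/t_{i+1})=\sum_i2^{-i}\log(1/t_i)$, so
$$
H(1)<\infty\iff\sum_i2^{-i}s_i<\infty .
$$
If $\sigma$ is any profile with $\sigma\le s$, then \eqref{E:size} gives
$|E(\sigma)_t|\le3\cdot2^{-i}\le6h(t)$ for $t_{i+1}\le t\le t_i$.

In view of \eqref{E:two} and Theorems~\ref{T:exc}\,(iv) and~\ref{T:cantor}, it is enough to find a
profile $\sigma\le s$ that has a shade and satisfies $\sum_i2^{-i}\sigma_i<\infty$. For part (ii) we
also require that $\sum_i2^{-\sigma_i}=\infty$. The link with \eqref{E:ode} is provided by the next lemma.

\begin{lem}\label{L:shade}
If $0<y_h<\infty$, then $s$ has a shade $S$. If in addition {\rm(B)} fails, then there is no
$\theta\in(0,1)$ for which $\log(1/r_i(s,S))=O(2^{\theta i})$.
\end{lem}

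\begin{proof}
Write $y:=y_h$, $R(t):=t/y(t)$, $y_i:=y(t_i)$ and $R_i:=R(t_i)$. Let $S:=\{i:N_i^2R_i<1\}$.
By \eqref{E:R},
$$
R_i-R_{i+1}\ge\frac{t_i/2}{h(t_i)+y_i}=\frac1{2(N_i+1/R_i)} .
$$
For $i\notin S$, it follows that
$$
\sqrt{R_i}-\sqrt{R_{i+1}}\ge\frac1{4(N_i\sqrt{R_i}+1/\sqrt{R_i})}\ge\frac1{4(\sqrt{R_0}+1)N_i}.
$$
Summing, we find that $r_i^2\le C\max\{R_i,1/N_i\}$. Now $R_j/R_{j+1}\le R_0/R_{j+1}$. Also, because
$y$ is increasing, $R_j/R_{j+1}\le t_j/t_{j+1}\le2N_{j+1}$. Hence
\begin{equation}\label{E:ratio}
\log(R_j/R_{j+1})\le2\log(1/r_{j+1})+C .
\end{equation}
By \eqref{E:R} again, $y_j-y_{j+1}\le2^{-j}\log(R_j/R_{j+1})$. Since $y(0+)=0$, we deduce that
\begin{equation}\label{E:mass}
2^iy_i\le4\sum_{j>i}2^{i-j}\log\frac1{r_j}+C .
\end{equation}
For $i\in S$ we have $2^iy_i=1/(N_iR_i)>N_i\ge2^{s_i}$. So \eqref{E:shade} holds, and $S$ is a shade.

Suppose that $\log(1/r_i)=O(2^{\theta i})$, where $0<\theta<1$. Then $y_i\le C2^{(\theta-1)i}$ by
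\eqref{E:mass}, and $\log(1/R_{i+1})\le C2^i$ by \eqref{E:ratio}. Let $t_{i+1}\le t<t_i$. If
$y(t)>\sqrt t$, then $R_{i+1}\le R(t)<\sqrt t$, so $\log(1/t)\le C2^i$ and
$y(t)\le y_i\le C(\log1/t)^{\theta-1}$. Therefore (B) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sharp} when $H$ is infinite]
We prove both parts at once. Here $\sum_j2^{-j}s_j=\infty$. Put $k_1:=1$. Given $k_n\ge n$, let $c_n$
be the least positive integer such that
$$
\sum_{j\ge k_n}2^{-j}\min\{s_j,c_n\}>n^{-2}.
$$
By minimality, this sum is at most $n^{-2}+2^{1-k_n}\le Cn^{-2}$. Note too that $c_n>2^{k_n-1}n^{-2}$.
Choose $k_{n+1}\ge k_n+2^{c_n}$ so large that the sum over $k_n\le j<k_{n+1}$ still exceeds $n^{-2}$,
and that $2^{k_{n+1}-1}(n+1)^{-2}\ge c_n$. Then $(c_n)$ is strictly increasing.

Define $\sigma_0:=0$ and $\sigma_j:=\min\{s_j,c_n\}$ for $k_n\le j<k_{n+1}$. This is a profile. The
$n$-th block of indices contributes at least $1$ to $\sum_j2^{-\sigma_j}$, and between $n^{-2}$ and
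$Cn^{-2}$ to $\sum_j2^{-j}\sigma_j$. Finally $r_j(\sigma,\NN)=2^{-\sigma_j}$, and for $i$ in the $n$-th block
$$
\frac{\sum_{j>i}2^{-j}\sigma_j}{2^{-i}\sigma_i}\ge\frac{\sum_{l>n}l^{-2}}{Cn^{-2}}\to\infty .
$$
So $\NN$ is a shade for $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sharp} when $H$ is finite]
Part (i) follows from Lemma~\ref{L:shade}, with $\sigma:=s$. Suppose that (B) fails, and let $S$ and
$r_i=r_i(s,S)$ be as in the lemma. We try two profiles in turn.

The first is
$$
\tau_i:=\Bigl\lceil\max_{l\le i}\bigl(s_l+\tfrac12\log_2\min\{r_l,1\}\bigr)\Bigr\rceil .
$$
Since $r_l\ge2^{-s_l}$, we have $s_i/2\le\tau_i\le s_i$, so $\tau$ is a profile. If $i$ is so large that
$r_i\le1$, then
$$
r_i(\tau,S)\le\frac{2^{-s_i}}{\sqrt{r_i}}+\sum_{j\ge i,\ j\notin S}\frac{2^{-s_j}}{\sqrt{r_j}}\le3\sqrt{r_i},
$$
by comparison with $\int_0^{r_i}dx/\sqrt x$. Hence $S$ is a shade for $\tau$. If $\sum_i2^{-\tau_i}=\infty$,
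we take $\sigma:=\tau$ and are done.

Assume instead that $\sum_i2^{-\tau_i}<\infty$, and put $\rho_i:=\sum_{j\ge i}2^{-s_j}$. Then
$$
\rho_i^2\le C\sup_{j\ge i}4^{\tau_j-s_j}\le C\sup_{j\ge i}\,\max_{l\le j}4^{s_l-s_j}r_l .
$$
If $l\ge i$, then $4^{s_l-s_j}r_l\le r_i$. If $l<i$, then $r_l\le r_i+(i+1)2^{-s_l}$, and so
$4^{s_l-s_j}r_l\le r_i+(i+1)2^{-s_j}\le(i+2)r_i$. Thus $\rho_i^2\le C(i+2)r_i$. By Lemma~\ref{L:shade},
for each $\epsilon\in(0,1)$ there are infinitely many $k$ with $\log(1/\rho_k)\ge2^{(1-\epsilon)k}$.

Put $k_0:=1$. Given $k_{n-1}$, let $\epsilon_n:=2^{-n-2}\min\{\rho_{k_{n-1}},1\}$, and choose $k_n$ such that
$$
\log(1/\rho_{k_n})\ge2^{(1-\epsilon_n)k_n}
\qquad\text{and}\qquad
\epsilon_nk_n\ge\max\{k_{n-1},\sqrt{k_n}\}.
$$
Our second profile is given by $\sigma_0:=0$ and
$$
\sigma_j:=\min\{s_j,\lfloor\log_2k_n\rfloor\}\qquad(k_{n-1}\le j<k_n).
$$
The $n$-th block contributes at least $(k_n-k_{n-1})/k_n\ge1/2$ to $\sum_j2^{-\sigma_j}$, so this series
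diverges. It remains to show that $S':=\NN\cap\bigcup_n[2\epsilon_nk_n,k_n)$ is a shade for $\sigma$.

In the $l$-th block we have $2^{-\sigma_j}\le2^{-s_j}+2/k_l$, and at most $2\epsilon_lk_l$ of its indices lie
outside $S'$. Also $1/k_l\le\epsilon_l$. Hence
$$
r_{k_n}(\sigma,S')\le2\rho_{k_n}+6\sum_{l>n}\epsilon_l\le4\rho_{k_n}.
$$
Let $i\in S'$ lie in the $n$-th block, where $n$ is large. For the pair $(\sigma,S')$, all the terms of the
sum in \eqref{E:shade} are then positive, and the one with $j=k_n$ is at least
$$
2^{i-k_n}\bigl(2^{(1-\epsilon_n)k_n}-2\bigr)\ge2^{\epsilon_nk_n}-2\ge2^{\sqrt{k_n}}-2 .
$$
Since $\sigma_i\le\log_2k_n$, condition \eqref{E:shade} holds.
\end{proof}

\section{Exceptional sets and earlier work}\label{S:earlier}

Hedenmalm and Shields \cite{HS} proved that countable compact sets are exceptional. Together with the
work of Richter and Sundberg \cite{RS3}, this gives the cyclicity of outer functions for which $\uZ(f)$ is
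countable. The later criteria of \cite{EKR1,EKR2} also concern $\uZ(f)$, which is the whole circle as soon
as $Z(f)$ is dense. Corollary~\ref{C:radial} and Lemma~\ref{L:union} transfer every sufficient condition for
exceptionality to the radial zero set, the one that appears in the question of Brown and Shields.

In \cite[Problem~4]{HS} it was asked whether all closed sets of capacity zero are exceptional. By
Theorem~\ref{T:exc}\,(ii), Malman's example \cite{Ma} shows that they are not. We can now say exactly which
bounds on $|E_t|$ restore a positive answer.

\begin{thm}\label{T:final}
Let $h$ be a gauge.
\begin{itemize}
\item[(i)] All closed sets with $|E_t|=O(h(t))$ are exceptional if and only if {\rm(A)} holds.
\item[(ii)] All closed sets of capacity zero with $|E_t|=O(h(t))$ are exceptional if and only if {\rm(B)} holds.
\end{itemize}
\end{thm}

\begin{proof}
Sufficiency is Theorem~\ref{T:closed}. Necessity follows from Theorems~\ref{T:sharp} and~\ref{T:exc}\,(ii).
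\end{proof}

In particular, every upper bound on $|E_t|$ that guarantees exceptionality is a special case of (A). This
applies to \eqref{E:EKR}, by \cite[Theorem~7.2]{EKR2}, and to the condition
$$
\int_0\frac{|E_t|}{\bigl(t\log(1/t)\log\log(1/t)\bigr)^2}\,dt<\infty
$$
of \cite[Theorem~2.3]{EKR1}. Our results are optimal for classes of sets defined by a majorant of $|E_t|$.
We do not claim that $|E_t|$ decides whether an individual set is exceptional.

Some of the methods have older sources, besides those already named. Nested components of level sets, used in
\S\ref{S:factor}, are the classical asymptotic tracts. The comparison of logarithmic energy with energy on the
dyadic tree is standard \cite{BP}. The averaging over generations in Step~2 of Theorem~\ref{T:closed} is a
non-linear analogue of the recurrence criterion of Nash-Williams \cite{NW}. The counting argument in Step~3 is
related to the density argument of \cite[\S5]{EKR2}, applied here along each chain of arcs separately.

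\end{document}
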